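\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}

\def\AA{\mathbb A}\def\BB{\mathbb B}\def\CC{\mathbb C}
\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\pp{\mathcal P}\def\kk{\mathcal K}\def\oo{\mathcal O}
\def\ehm{\mathrm{EHM}}\def\indehm{\mathrm{IndEHM}}
\def\CLD{\mathrm C_*}\def\forg{f\hspace{-2pt}f}

\begin{document}

\title[Motivic homotopy without simple connectivity]{Motivic Homotopy Lie Algebras of Varieties which are not Simply Connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gartz lifted the rational homotopy Lie algebra of a simply connected
variety to Nori's effective homological motives. We extend his theorem
to the uncompleted higher homotopy groups of every variety whose
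normalized components have finite image in the fundamental group. For
residually finite fundamental groups, no weaker hypothesis on the
fundamental group suffices. When the fundamental group is virtually
polycyclic, the homotopy groups are motives up to the first one of
infinite rank. This fails for general fundamental groups, even if the
first nonzero higher homotopy group is $\ZZ$.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to find out for which varieties the higher rational
homotopy groups are motives. Fix a field $k\subset\CC$, and let $\ehm$
be Nori's category of effective homological motives over $k$ with
rational coefficients. Gartz \cite{Ga} attaches to a pointed variety
$X$ a tower $\pp^N$ of differential graded Lie algebras (d.g.l.) in
$\indehm$. If $X$ is simply connected, then on underlying vector spaces
\[
H_{i-1}(\pp^N)\cong\pi_i(X)\otimes\QQ\qquad(N\gg0).
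\]
For other $X$ the tower sees only a completion of the homotopy type.
Here we study the groups $\pi_i(X)\otimes\QQ$ themselves.

For an irreducible component $Z$ of $X_\CC$, let $H_Z\subset\pi_1(X)$
be the image of the fundamental group of the normalization of $Z$. It
is defined up to conjugacy. Consider the conditions
\begin{itemize}
\item[(a)] every $H_Z$ is finite;
\item[(b$_n$)] $\pi_1(X)$ is virtually polycyclic, and
$\pi_i(X)\otimes\QQ$ is finite dimensional for $2\le i\le n$.
\end{itemize}
Theorem \ref{main} shows that under either condition the groups
$\pi_i(X)\otimes\QQ$, $2\le i\le n$, are objects of $\indehm$,
functorially and compatibly with Whitehead products and Hurewicz maps.
They therefore have Hodge and Galois realizations.

Condition (a) covers all degrees at once. It allows every finitely
presented fundamental group, as one sees from a union of affine spaces
modelled on a finite simplicial complex. It also allows infinite rank:
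for a nodal cubic over $\CC$ one gets
$\pi_2\otimes\QQ=\bigoplus_\ZZ\QQ(1)$. Condition (b$_n$) includes
nilpotent varieties, but assumes nothing about the action of $\pi_1$.

We then show that the theorem is close to optimal. For residually
finite $\pi_1(X)$, its conclusion holds for all varieties mapping
$\pi_1$-injectively to $X$ \emph{if and only if} (a) holds (Corollary
\ref{iff}). One might still hope that finite rank is enough, that is,
that the hypothesis on $\pi_1$ can be deleted from (b$_n$). This is
false. For each $n\ge2$, Theorem \ref{cyclic} gives a projective
variety with
\[
\pi_i(X)=0\quad(1<i<n),\qquad\pi_n(X)\cong\ZZ,
\]
for which no mixed Hodge structure on $\pi_n(X)\otimes\QQ$ makes the
Hurewicz map a morphism. These varieties are singular. We do not decide
whether smooth examples of finite rank exist, whether finite rank in
all degrees suffices, or whether (a) is necessary without residual
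finiteness.

The obstacle to using Gartz's construction directly is that a
universal covering is not a variety. The point is that a covering
split by a finite morphism is still a simplicial affine scheme over
$k$, and his construction applies to such objects. Under (b$_n$), a
weight argument shows that one of these coverings is rationally
nilpotent through degree $n$.

Here is the earlier work. Mixed Hodge structures on homotopy groups are
due to Morgan \cite{Mo} and Hain \cite{Ha}. Cushman \cite{Cu} made the
completed group ring of $\pi_1$ motivic. After Gartz, Patel \cite{Pa}
treated nilpotent spaces and certain completions for non-nilpotent
ones. Iwanari \cite{Iw} worked in Voevodsky's category and obtained
motivic Galois actions on the unipotent homotopy groups of smooth
varieties. Katzarkov, Pantev and To\"en \cite{KTP} and Pridham
\cite{Pr} put Hodge and Galois structures on schematic homotopy groups.
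These pass to ordinary homotopy groups under goodness and finiteness
hypotheses; see \cite[\S4.3]{KTP} for the Hurewicz map.

Several of our tools are borrowed. The coverings of Section 3 are of
the kind studied in \cite[X, \S6]{SGA}. The use of the Galois action in
Lemma \ref{poly} follows the study of jump loci in \cite{Si,EK}. The
trace count in Section 5 is modelled on \cite{Lu}. In Section 6,
separating geodesic hypersurfaces by congruences is in the manner of
Millson \cite{Mi}, and the gluing combines James's reduced product
\cite{Ja} with commuting copies of a group, as in \cite{BDH}.

Section 2 collects what we need from \cite{Ga}. Section 3 builds the
d.g.l.\ of a covering, and Section 4 computes its homology. Sections 5
and 6 establish the two limitations.

\section{Preliminaries}

\subsection{Conventions and Definitions}

A variety is a reduced quasi-projective $k$-scheme, and fiber products
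are given the reduced structure. Topological terms refer to complex
points. A pointed variety is connected and has a chosen $k$-point $p$.
Homology has rational coefficients unless we say otherwise, and
$\widetilde X$ is the universal covering. For $Y$ with a base point and
a finite set $S$, we write $Y^{\wedge S}$ for the pair formed by $Y^S$
and the locus where some coordinate is the base point. An ind-mixed
Hodge structure is a filtered union of finite dimensional rational
mixed Hodge structures.

\subsection{Summary of Gartz's Construction}

\begin{fact}[Nori; see {\cite[\S4.1]{Ga}}, {\cite[Ch.~9]{HM}}]\label{nori}
The forgetful functor $\forg$ from $\indehm$ to vector spaces is
faithful and exact, and respects sums and tensor products. There is a
functor $\CLD$ from closed pairs of affine varieties to complexes in
$\indehm$ whose homology is the motive of the pair. It has natural
associative and commutative product maps. The functor $\forg\CLD$ is
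joined to singular chains by natural quasi-isomorphisms which respect
products.
\end{fact}

\begin{fact}[{\cite[Theorem 3.5]{Ga}}]\label{dgl}
Let $F$ be a contravariant functor from finite sets and surjections to
complexes of motives or of vector spaces, with natural associative,
commutative and unital maps $F(S)\otimes F(S')\to F(S\amalg S')$. Let
$w_r\in\ZZ[\Sigma_r]$ represent the iterated bracket of $r$ odd
variables. Then the objects
\[
\pp^N_F=\bigoplus_{r=1}^NF(\{1,\dots,r\})\,w_r
\]
form a tower of d.g.l., functorial in $F$. An element of degree $q$ in
the $r$-th summand has total degree $q-r$.
\end{fact}

Gartz writes $F$ on all maps of finite sets, but only surjections enter
his construction. Since $w_r/r$ is idempotent, quasi-isomorphisms of
functors induce quasi-isomorphisms of d.g.l. For a pointed connected CW
complex $T$, let $\pp^N(T)$ be the d.g.l.\ made from the singular
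chains of the $T^{\wedge S}$. By the K\"unneth formula,
\begin{equation}\label{layer}
H_*\bigl(\ker(\pp^N(T)\to\pp^{N-1}(T))\bigr)
=L_N\bigl(\widetilde H_{*+1}(T)\bigr),
\end{equation}
where $L_N$ is the part of bracket length $N$ in the free graded Lie
algebra.

\begin{fact}\label{hain}
For $T$ nilpotent with finite Betti numbers, there are natural
isomorphisms
$\pi_i(T)\otimes\QQ\cong\varprojlim_NH_{i-1}(\pp^N(T))$, $i\ge2$.
With the usual signs they take Whitehead products to brackets.
\end{fact}

Indeed, the proof of \cite[Theorem 5.1]{Ga} applies to any space with
finite Betti numbers. It identifies the dual of the tower with the
truncations of the indecomposables of the bar construction on
polynomial forms. For nilpotent spaces these indecomposables compute
the dual of rational homotopy; see \cite[Theorem 2.6.2]{Ha} and
\cite{BG}.

\section{Construction of the d.g.l.\ of a Covering}

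\subsection{Coverings split by a finite morphism}

\begin{defn}
A {\bf presentation} of a pointed variety $X$ is a diagram of base
point preserving $k$-morphisms $\bar J\xrightarrow{\nu}J\to X$ such
that $J$ is affine, $J\to X$ is a composite of Zariski locally trivial
bundles of affine spaces, and $\nu$ is finite and surjective. The
variety $\bar J$ may be disconnected.
\end{defn}

The map $J\to X$ is a homotopy equivalence. Let $U_\nu\subset\pi_1(X)$
be the normal subgroup generated by the images of all loops in
$\bar J$, and let $T_\nu$ be the pointed covering of $X(\CC)$ with
fundamental group $U_\nu$.

\begin{lem}\label{cover}
There is a pointed simplicial $k$-scheme $V_\bullet$ over $J$,
functorial in the presentation, whose terms are disjoint unions of
affine varieties and whose realization is naturally weakly equivalent
to $T_\nu$ over $X(\CC)$.
\end{lem}

\begin{proof}
Let $J_\bullet$ be the \v Cech nerve of $\nu$. Its terms are affine.
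Since $\nu$ is finite, we may triangulate so that it is simplicial. The
\v Cech nerve of a surjection of sets resolves its target. Applying
this in each degree shows that $|J_\bullet(\CC)|\to J(\CC)$ is a weak
equivalence.

Let $K$ be the simplicial set $\pi_0(J_\bullet(\CC))$. A covering of
$|J_\bullet(\CC)|$ is a covering of $\bar J(\CC)$ with a descent datum.
It comes from $K$ exactly when it is trivial on each component of
$\bar J(\CC)$. Hence $\pi_1(K)=\pi_1(X)/U_\nu$.

The group $\mathrm{Gal}(\bar k/k)$ acts on $K$ and fixes the base
vertex, so it acts on the pointed universal covering $\widetilde K$. A
$q$-simplex of $\widetilde K$ is a $q$-simplex of $K$ together with a
class of edge paths. The open subgroup fixing the finite sets
$K_0,K_1,K_q$ pointwise therefore acts trivially on $\widetilde K_q$.
Thus $K$ and $\widetilde K$ are simplicial \'etale $k$-schemes. Put
$V_\bullet=J_\bullet\times_K\widetilde K$.
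\end{proof}

\subsection{The tower of a presentation}

\begin{prop}\label{tower}
A presentation functorially determines a tower $\pp^N(\nu)$ of d.g.l.\
in $\indehm$, with natural isomorphisms of towers of Lie algebras
\[
\forg H_*(\pp^N(\nu))\cong H_*(\pp^N(T_\nu)).
\]
For $i\ge1$ the projection $H_i(T_\nu)\to H_i(X)$ underlies a morphism
of motives $H_{i-1}(\pp^1(\nu))\to H_i(X)$.
\end{prop}

\begin{proof}
Extend $\CLD$ to disjoint unions by direct sums. Let $F(S)$ be the
normalized total complex of $q\mapsto\CLD(V_q^{\wedge S})$. Nori's
product and the shuffle product in $q$ are both associative and
commutative, so Fact \ref{dgl} applies. Set $\pp^N(\nu)=\pp^N_F$.

After applying $\forg$ we may replace $\CLD$ by singular chains, by
Fact \ref{nori}. The shuffle map from the total complex of a
bisimplicial vector space to the complex of its diagonal is a natural
quasi-isomorphism which respects products. The diagonal of
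$\mathrm{Sing}\,V_\bullet(\CC)$ is weakly equivalent to $T_\nu$ by
Lemma \ref{cover}. This proves the first assertion. The second comes
from $V_\bullet\to J$ and $H_i(J)\cong H_i(X)$.
\end{proof}

\section{Comparison with the Homotopy Groups}

\begin{thm}\label{main}
Let $n\ge2$, and let $X$ be a pointed variety over $k$ satisfying
{\rm(a)} or {\rm(b$_n$)}. Then each $\pi_i(X,p)\otimes\QQ$,
$2\le i\le n$, underlies a canonical object of $\indehm$, which lies in
$\ehm$ if it is finite dimensional. In these degrees, Whitehead
products, Hurewicz maps, and the maps induced by pointed morphisms
between such varieties are morphisms of motives. For simply connected
$X$ the structure is that of Gartz.
\end{thm}

We first find spaces on which the tower converges, and then choose
$\nu$ so that $T_\nu$ is one of them.

\subsection{Convergence}

\begin{defn}
A connected CW complex $T$ is {\bf $n$-tame} if it is simply connected,
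or if $\pi_1(T)$ is finitely generated nilpotent and each
$\pi_i(T)\otimes\QQ$, $2\le i\le n$, is a finite dimensional unipotent
representation of $\pi_1(T)$.
\end{defn}

Connected coverings of $n$-tame spaces are $n$-tame. Call a tower
$(M_N)$ \emph{essentially constant} if for each $N$ the images of
$M_{N'}\to M_N$ stabilize, and these stable images map isomorphically
to one another for large $N$.

\begin{lem}\label{conv}
Let $T$ be $n$-tame and $2\le i\le n$. The tower $H_{i-1}(\pp^N(T))$ is
essentially constant with limit $\pi_i(T)\otimes\QQ$, naturally in $T$
and compatibly with brackets.
\end{lem}

\begin{proof}
Let $\iota\in\varprojlim H_{i-1}(\pp^N(S^i))$ correspond to the
identity of $S^i$. For any $T$, define a natural map on $\pi_i(T)$ by
$[f]\mapsto f_*\iota$. By naturality it agrees with the map of Fact
\ref{hain} whenever that applies.

If $T$ is simply connected, \eqref{layer} vanishes in degrees below
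$N$. So the tower is constant for $N\ge i$. Up to homotopy, $T$ is a
filtered union of finite simply connected complexes. Both $\pi_i$ and
$H_{i-1}(\pp^N(-))$ commute with such unions, so the claim follows from
Fact \ref{hain}.

In the other case, let $T\to T'$ be the $n$-th Postnikov section,
rationalized fiberwise over $K(\pi_1(T),1)$. Then $T'$ is nilpotent
with finite Betti numbers. The map is bijective on homology through
degree $n$ and surjective in degree $n+1$. On \eqref{layer} it is
therefore bijective through degree $n-1$ and surjective in degree $n$.
Hence $H_j(\pp^N(T))\cong H_j(\pp^N(T'))$ for $j\le n-1$, and Fact
\ref{hain} gives the limit. Finally, a tower of finite dimensional
spaces with finite dimensional limit is essentially constant.
\end{proof}

\subsection{Choice of the covering}

\begin{lem}\label{poly}
Under {\rm(a)} or {\rm(b$_n$)} there is a normal subgroup
$U\subset\pi_1(X)$ which meets every $H_Z$ in a subgroup of finite
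index, and whose covering is $n$-tame.
\end{lem}

\begin{proof}
Under (a), take $U=1$. Assume (b$_n$). Then $H_{\le n}(\widetilde X)$
is finite dimensional, and $\pi_1(X)$ has a faithful finite dimensional
rational representation \cite[Ch.~5]{Se}. Apply the Lie--Kolchin
theorem to the sum of the two. We obtain a normal subgroup $\pi'$ of
finite index whose commutator subgroup $U_0$ is finitely generated,
torsion free and nilpotent, and is unipotent on
$H_{\le n}(\widetilde X)$.

Let $X_1$ and $T$ be the coverings with groups $\pi'$ and $U_0$. The
abelian group $A=\pi'/U_0$ acts on the finite dimensional space
$H_{\le n}(T)$. Let $\Xi$ be the finite set of its eigencharacters
$A\to\bar\QQ^\times$, and let $U\subset\pi'$ be their common kernel. It
is normal in $\pi_1(X)$.

\emph{The covering is tame.} The group $U$ is unipotent on
$H_1(T)=H_1(U_0)$, hence on the Malcev Lie algebra of $U_0$. Since
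$U_0$ is torsion free and $U/U_0$ is abelian, $U$ is nilpotent. Let
$t\le n$, and suppose that $U$ is unipotent on $H_{t'}(\widetilde X)$
for $t'<t$. Then it is unipotent on $H_s(U_0,H_{t'}(\widetilde X))$ for
these $t'$, and on $H_t(T)$. The spectral sequence of
$\widetilde X\to T$ shows that it is unipotent on
$M=H_0(U_0,H_t(\widetilde X))$. The powers of the augmentation ideal of
$U_0$ give a finite filtration of $H_t(\widetilde X)$ whose graded
pieces are quotients of $H_1(U_0)^{\otimes j}\otimes M$. By induction,
$U$ is unipotent on $H_{\le n}(\widetilde X)$. By \eqref{layer} and
Lemma \ref{conv} for $\widetilde X$, it is unipotent on
$\pi_i(X)\otimes\QQ$ for $2\le i\le n$.

\emph{The indices are finite.} For a character $\xi$ of $\pi'$, with
local system $L_\xi$, there is a spectral sequence
\[
\mathrm{Ext}^s_A(H_t(T),\xi)\Longrightarrow H^{s+t}(X_1,L_\xi).
\]
For $t\le n$, row $t$ vanishes if $\xi$ does not occur in $H_t(T)$, and
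is nonzero at $s=0$ if it does. Considering the lowest nonzero row, we
see that $H^{\le n}(X_1,L_\xi)\ne0$ exactly when $\xi\in\Xi$.

Choose $\bar\QQ\subset\bar\QQ_\ell$ so that all $\xi\in\Xi$ take unit
values. Then $\Xi$ is the set of rank one lisse $\bar\QQ_\ell$-sheaves
on $X_1$ with nonzero $H^{\le n}$. The Galois group of a finitely
generated field of definition permutes this set. After enlarging the
field it fixes every $\xi\in\Xi$ and every component $Y$ of the
normalization of $X_1$. So $\log\xi|_Y\in H^1(Y,\bar\QQ_\ell)$ is
Galois invariant. As $Y$ is normal, this group embeds in $H^1$ of the
smooth locus, which has weights $1$ and $2$ \cite{De}. Thus
$\log\xi|_Y=0$, and $\xi$ has finite order on $\pi_1(Y)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take $U$ as in Lemma \ref{poly}, and let $m$ bound the indices
$[H_Z:H_Z\cap U]$. Each geometric component of the normalization of $X$
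has finitely many connected coverings of degree at most $m$, all
defined over $\bar k$. Taking Galois closures over $k$, we find a
finite \'etale covering $\bar X$ of the normalization all of whose
loops map into $U$. Add $p$ to $\bar X$ as a separate component, and
pull back along a Jouanolou bundle $J\to X$ \cite{Jo}. This is a
presentation with $U_\nu\subset U$, so $T_\nu$ is $n$-tame.

Since $\forg$ is faithful and exact, Proposition \ref{tower} and Lemma
\ref{conv} show that the tower of motives $H_{i-1}(\pp^N(\nu))$ is
essentially constant. Its limit $\Pi_i(\nu)$ has underlying space
$\pi_i(T_\nu)\otimes\QQ=\pi_i(X)\otimes\QQ$. The bracket preserves
stable images, so it passes to the limit. The composite
$\Pi_i(\nu)\to H_{i-1}(\pp^1(\nu))\to H_i(X)$ realizes a fixed nonzero
multiple of the Hurewicz map. Indeed, by naturality it suffices to
check this on $S^i$, where it follows from \eqref{layer}.

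Let $f:X\to X_1$ be a pointed morphism, and let $\nu,\nu_1$ be
presentations with $n$-tame coverings. Then
\[
\nu':\bar J\times_{X_1}\bar J_1\longrightarrow J\times_{X_1}J_1
\]
is a presentation of $X$ mapping to both. Its covering is $n$-tame
because $U_{\nu'}\subset U_\nu$. In
$\Pi_i(\nu)\leftarrow\Pi_i(\nu')\to\Pi_i(\nu_1)$ the first arrow
realizes the identity, so it is an isomorphism, and the second realizes
$f_*$. This proves functoriality. The case $f=\mathrm{id}$ proves
independence of $\nu$. For simply connected $X$ we may take
$\bar J=J$, and then $\pp^N(\nu)$ is Gartz's tower. \qed

\section{Necessity of the Hypothesis on the Fundamental Group}

From now on $k=\CC$. For a finite quotient $Q$ of $\pi=\pi_1(X)$ and a
variety $Y$ over $X$, let $Y_Q\to Y$ be the induced Galois covering.
If $X'\to X$ is an isomorphism on $\pi_1$, call an ind-mixed Hodge
structure on $\pi_n(X')\otimes\QQ$ \emph{compatible} if all the
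Hurewicz maps
\[
\pi_n(X')\otimes\QQ=\pi_n(X'_Q)\otimes\QQ\longrightarrow H_n(X'_Q)
\]
are morphisms.

\begin{thm}\label{nec}
Let $X$ be a pointed variety such that some $H_Z$ has infinite image in
the profinite completion of $\pi$.
\begin{enumerate}
\item For every $n\ge2$ there is a morphism $X'\to X$, bijective on
$\pi_1$, such that $\pi_n(X')\otimes\QQ$ has no compatible structure.
\item If $X$ is smooth and projective and $n=3$, one can take for $X'$
the blow-up of $X\times\PP^2$ along a smooth curve.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (1)]
The fundamental group of a dense open subset of a normal variety
surjects onto that of the variety. So the Lefschetz theorem
\cite[II.5.1]{GM} gives a smooth connected affine curve $C\to X$ whose
fundamental group has image $H_Z$. Replacing $X$ by a product with an
affine space, we may assume that $C$ is closed in $X$. Choose $c\in C$.
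Let $\Delta=\{t_0+\dots+t_n=1\}\subset\AA^{n+1}$, let
$\partial\Delta=\{t_0\cdots t_n=0\}$, and let $v$ be a vertex. Put
\[
X'=(X\times v)\cup(C\times\partial\Delta)\cup(c\times\Delta).
\]
It retracts onto $X$, and the retraction is bijective on $\pi_1$ by van
Kampen's theorem.

The space $W=(X\times v)\cup(C\times\Delta)$ deformation retracts onto
$X$. Excision and the K\"unneth formula give
\[
H_j(X',X)\cong H_{j+1}(W,X')\cong H_{j+1-n}(C,c).
\]
The same holds, integrally, over every covering of $X$. Over finite
coverings it respects Hodge structures, since
$H_n(\Delta,\partial\Delta)=\QQ(0)$. Now $C$ is homotopy equivalent to
a wedge of $r$ circles. Over $\widetilde X$ the relative homology is
therefore $\ZZ[\pi]^r$, in degree $n$ alone. The relative Hurewicz
theorem and the retraction give surjections
\[
\pi_n(X')\otimes\CC\longrightarrow\CC[\pi]^r\longrightarrow
\CC[Q]^r=H_1(C_Q,c_Q;\CC).
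\]

Suppose that a compatible structure exists. Let $\epsilon$ and
$\epsilon_Q$ be the projectors of the two outer terms onto the summand
of type $(0,0)$ in Deligne's functorial bigrading. Lift the basis of
$\CC[\pi]^r$, apply $\epsilon$, and map back. This gives a matrix $M$
over $\CC[\pi]$. The projector $\epsilon_Q$ commutes with deck
transformations, so for every $Q$ its matrix is the image of $M$.

Write $\sum_iM_{ii}=\sum_ga_gg$, a finite sum, and let $H_Q$ be the
image of $H_Z$ in $Q$. Since $H_1(C_Q)$ has negative weights, the rank
of $\epsilon_Q$ is the dimension of the kernel of
$H_0(c_Q)\to H_0(C_Q)$, namely $|Q|-|Q|/|H_Q|$. Computing this rank as
a trace, we find
\[
1-\frac1{|H_Q|}=\sum_{g\in\ker(\pi\to Q)}a_g .
\]
The right side takes finitely many values. So $|H_Q|$ is bounded,
contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of (2)]
Choose a smooth projective curve $C\subset X$ with $\pi_1(C)\to\pi$
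surjective. Choose an elliptic curve $E\subset\PP^2$ which is not an
isogeny factor of the Jacobian of any of the countably many $C_Q$. Let
$R$ be a very general hyperplane section of $C\times E$, and let $X'$
be the blow-up of $X\times\PP^2$ along $R$.

Let $P_Q$ be the $H_1(E)$-isotypic part of the Hodge structure
$H_1(R_Q)$. We claim that $P_Q\to H_1(E)$ is an isomorphism. By
semisimplicity, it suffices to show that $P_Q$ meets
$\Lambda=\ker(H_1(R_Q)\to H_1(C_Q\times E))$ trivially. Since $R$ is
very general, every morphism $H_1(E)\to\Lambda$ has a finite monodromy
orbit, and hence so does every $x\in P_Q\cap\Lambda$. Pull back a
Lefschetz pencil through $R$. Each local monodromy $\tau$ is a product
of Dehn twists in disjoint vanishing cycles $\delta_j$, so
\[
\langle\tau^mx,x\rangle=\pm m\sum_j\langle x,\delta_j\rangle^2.
\]
Thus $x$ is orthogonal to all vanishing cycles. These span $\Lambda$,
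on which the intersection form is nondegenerate \cite[Chs.~2--3]{Vo}.
So $x=0$, proving the claim. It follows that $P_Q$ is the transfer of
the corresponding part $P_1$ of $H_1(R)$. Therefore the push-forward
$P_Q\to P_1$ multiplies the intersection form by $|Q|$.

The Hurewicz map, followed by intersection with the exceptional divisor
and projection, defines
$\phi_Q:\pi_3(X')\to H_1(R_Q;\ZZ)$. These maps commute with
push-forward. Every loop in $R$ which is trivial in $\pi$ gives a class
in the image of $\phi_1$. This follows from the blow-up formula over
$\widetilde X$ and the surjectivity of $\pi_3\to H_3$ for simply
connected spaces. As $\pi_1(R)\to\pi_1(C)\times\pi_1(E)$ is surjective,
$\pi_3(X')\otimes\QQ$ maps onto $H_1(E)$.

Given a compatible structure, choose a finite dimensional substructure
$M$ mapping onto $H_1(E)$; we suppress the Tate twist. The quotient of
$M$ by $\bigcap_Q\ker(\phi_Q|_M)$ embeds in some $H_1(R_Q)$, so it is
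semisimple. Its $H_1(E)$-isotypic part then maps isomorphically onto
every $P_Q$. Lift a basis to $x,y\in M$, and scale so that both come
from $\pi_3(X')$. Then
\[
\langle\phi_Qx,\phi_Qy\rangle=\langle\phi_1x,\phi_1y\rangle/|Q|
\]
is a nonzero integer for every $Q$. This is impossible.
\end{proof}

\begin{cor}\label{iff}
Let $\pi_1(X)$ be residually finite, and let $\mathcal C$ be the class
of pointed varieties admitting a $\pi_1$-injective morphism to $X$. The
following are equivalent.
\begin{enumerate}
\item Every $H_Z$ is finite.
\item On $\mathcal C$, the functor $\pi_{\ge2}\otimes\QQ$ lifts to
graded Lie algebras in $\indehm$, with motivic Hurewicz maps.
\item For some $n\ge2$, the functor $\pi_n\otimes\QQ$ on $\mathcal C$
lifts to ind-mixed Hodge structures, compatibly with Hurewicz maps.
\end{enumerate}
If $X$ is smooth and projective, then {\rm(1)} and {\rm(2)} remain
equivalent when $\mathcal C$ is restricted to smooth projective
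varieties.
\end{cor}

\begin{proof}
Condition (a) passes from $X$ to every member of $\mathcal C$. Indeed,
a normal irreducible variety over $X$ has a finite normal cover which
lifts to the normalization of $X$, and the fundamental group of this
cover has image of finite index. So Theorem \ref{main} gives
(1)$\Rightarrow$(2). Hodge realization gives (2)$\Rightarrow$(3). The
rest is Theorem \ref{nec}.
\end{proof}

\section{A Cyclic Homotopy Group which is not Motivic}

\begin{thm}\label{cyclic}
For every $n\ge2$ there is a connected complex projective variety $X$
with $\pi_i(X)=0$ for $1<i<n$ and $\pi_n(X)\cong\ZZ$, with trivial
action of $\pi_1(X)$, such that the image of
$\pi_n(X)\otimes\QQ\to H_n(X)$ is not a mixed Hodge substructure. For
every prime $\ell$, the $\QQ_\ell$-span of this image is not Galois
stable over any finitely generated field of definition.
\end{thm}

We first find a suitable sphere in a divisor on a ball quotient. It
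generates $\pi_n$ as a module over $\pi_1$. We then enlarge the variety
so that $\pi_1$ fixes this sphere.

\subsection{An arrangement in the ball}

Put $d=n+1$, $a=2d-\sqrt2$ and $\oo=\ZZ[e^{2\pi i/8}]$. Let $h$ be the
Hermitian form on $\CC^{d+1}$ given on the standard basis
$v_0,\dots,v_d$ by
\[
h(v_i,v_i)=a,\qquad h(v_i,v_j)=-2\quad(i\ne j).
\]
The Gram matrix of $m$ basis vectors has eigenvalues $a+2$, taken
$m-1$ times, and $a-2(m-1)$. So any $d$ of them span a positive
definite space, $h$ has signature $(d,1)$, and the conjugate form under
$\sqrt2\mapsto-\sqrt2$ is positive definite. In particular $h$ has no
nonzero isotropic vector in $\oo^{d+1}$.

Let $\Gamma\subset\mathrm{GL}_{d+1}(\oo)$ consist of the isometries
congruent to $1$ modulo $20d$. It is a torsion free cocompact lattice
in $\mathrm U(d,1)$ \cite{BH}. If $\BB$ is the ball of negative lines,
$B=\Gamma\backslash\BB$ is a smooth projective aspherical variety.

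A \emph{root of color $i$} is a vector $u\in\Gamma v_i$. Its
\emph{mirror} is $u^\perp\cap\BB$. Two roots are \emph{adjacent} if
they have different colors and inner product $-2$. For a negative
vector $x$ we use the norm
\[
\|w\|_x^2=h(w,w)+2|h(w,x)|^2/|h(x,x)|,
\]
which satisfies $|h(w,w')|\le\|w\|_x\|w'\|_x$.

\begin{lem}\label{sparse}
Two roots with $|h(u,u')|\le9a$ are equal or adjacent.
\end{lem}

\begin{proof}
Let the colors be $i,j$. The number $(h(u,u')-h(v_i,v_j))/20d$ is an
algebraic integer of absolute value at most $10a/20d<1$. Under the
embeddings with $\sqrt2\mapsto-\sqrt2$, the Cauchy--Schwarz inequality
bounds it by $2(2d+\sqrt2)/20d<1$. So it is zero. If $i=j$, then
$h(u-u',u-u')=0$, whence $u=u'$.
\end{proof}

\begin{lem}\label{chordal}
Every finite nonempty set of roots has a member whose neighbors in the
set are pairwise adjacent.
\end{lem}

\begin{proof}
Fix a negative vector $o$, and choose $u$ in the set with $|h(o,u)|$
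maximal. The vector $x=o-a^{-1}h(o,u)u$ is negative, and
$|h(x,x)|\ge|h(o,u)|^2/a$. If $u'$ is a neighbor of $u$ in the set,
\[
|h(x,u')|=|h(o,u')+2a^{-1}h(o,u)|\le2|h(o,u)|.
\]
Hence $\|u'\|_x^2\le9a$. Now apply Lemma \ref{sparse} to two neighbors.
\end{proof}

The mirrors are locally finite, because the roots whose mirrors meet a
compact set are bounded under every embedding of $\oo$. By Lemma
\ref{sparse}, the mirrors of distinct roots $u_1,\dots,u_m$ have a
common point if and only if the roots are pairwise adjacent and
$m\le d$. So the mirrors of color $i$ cover a smooth divisor
$D_i\subset B$. The union $D=\bigcup D_i$ has normal crossings, and
$D_0\cap\dots\cap D_d=\emptyset$.

The vector $\sum v_i$ is negative. The coordinates $t_i=h(x,v_i)$
therefore identify $\BB$ with a convex subset of $\{\sum t_i=1\}$. This
subset contains the vertices of the real simplex
$\sigma=\{t_i\ge0\}$, hence all of $\sigma$. Let $Y$ be the connected
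component of $D$ containing the image of $\partial\sigma$. Base it at a
point $p$ of this image, and let $s\in\pi_n(Y,p)$ be the class of
$\partial\sigma$.

\begin{prop}\label{Y}
The map $\pi_1(Y)\to\Gamma$ is injective, $\pi_i(Y)=0$ for $1<i<n$, and
$s$ generates $\pi_n(Y)$ as a $\pi_1(Y)$-module.
\end{prop}

\begin{proof}
Let $\kk$ be the complex whose simplices are the sets of pairwise
adjacent roots. It has dimension $d$. If $u_0,\dots,u_d$ is a
$d$-simplex, ordered by color, then $v_i\mapsto u_i$ is an integral
isometry congruent to $1$. So $\Gamma$ is transitive on $d$-simplices.

By Lemma \ref{chordal}, every finite nonempty full subcomplex has a
vertex whose link is a simplex or is empty. Removing such vertices one
at a time shows that its components are contractible. The same then
holds for $\kk$.

Intersections of mirrors are convex. By the nerve theorem, their union
is homotopy equivalent to the $n$-skeleton of $\kk$. Each of its
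components is thus $(n-1)$-connected, with $\pi_n$ generated by the
translates of $\partial\sigma$ which it contains. The component through
$\partial\sigma$ is therefore the universal covering of $Y$, and
$\pi_1(Y)$ is its stabilizer in $\Gamma$.
\end{proof}

\begin{prop}\label{line}
The class $[s]\in H_n(Y)$ is nonzero. Its span is neither a mixed Hodge
substructure nor, over $\QQ_\ell$, Galois stable over a finitely
generated field.
\end{prop}

\begin{proof}
Put $W_j=D_0\cap\dots\cap D_j$ and
$\partial W_j=W_j\cap(D_{j+1}\cup\dots\cup D_d)$. Boundary maps and
excision give morphisms of motives
\[
H_n(Y)\to H_n(W_0,\partial W_0)\to H_{n-1}(W_1,\partial W_1)
\to\dots\to H_1(W_{n-1},\partial W_{n-1}).
\]
They send $[s]$, up to sign, to the class of the edge $e$ of $\sigma$
on which $t_0=\dots=t_{n-1}=0$. This edge lies on a component $C$ of
$W_{n-1}$. The curve $C$ is compact and covered by a disc, so it has
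genus at least $2$. The ends $x\in D_{d-1}$ and $y\in D_d$ of $e$ are
distinct, because $\bigcap D_i=\emptyset$. In particular $[s]\ne0$.

If $\QQ[s]$ is a Hodge substructure, so is
$\QQ[e]\subset H_1(C,\{x,y\})$. It has type $(0,0)$, since its boundary
is nonzero. It is then annihilated by $F^1H^1(C,\{x,y\})$, which means
that $\int_e\omega=0$ for every holomorphic $1$-form $\omega$. By
Abel's theorem $y-x$ is principal, which is absurd.

Suppose that $\QQ_\ell[s]$ is Galois stable. After enlarging the field,
$[e]$ is an invariant lift of $y-x$ to $H_1(C,\{x,y\};\QQ_\ell)$. So
the rational Kummer class of $y-x$ vanishes, and $y-x$ is torsion in
the Jacobian by the Mordell--Weil--N\'eron theorem. The $1$-motive
$[\ZZ\to\mathrm{Jac}\,C]$ then splits up to isogeny. This gives a lift
of $y-x$ which is both a Hodge class and Galois invariant. As
$H_1(C;\QQ_\ell)$ has no invariants, that lift is $[e]$. This
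contradicts the preceding paragraph.
\end{proof}

\subsection{Making the sphere invariant}

\begin{proof}[Proof of Theorem \ref{cyclic}]
Form the wedges $E=Y\vee Y$ and $K=B\vee B$ at $p$. Then $K$ is
aspherical, and the inclusion $\iota:E\to K$ is injective on $\pi_1$.
Let $\alpha:E\to Y\times Y$ be the inclusion of the axes, and let
$\beta:E\to Y$ be the identity on each copy. We have closed embeddings
\[
V_1=Y\times Y\times K\xleftarrow{\ (\alpha,\iota)\ }E
\xrightarrow{\ (\beta,\iota)\ }Y\times K=V_2 .
\]
The factor $K$ makes both injective on $\pi_1$ without changing higher
homotopy groups. Let $X=V_1\cup_EV_2$, which exists as a proper reduced
scheme \cite{Fe}. If $L$ and $L'$ are ample on $Y$ and $K$, then
$L\boxtimes L\boxtimes L'$ and $L\boxtimes L'$ have isomorphic
restrictions to $E$. They glue to an ample bundle, so $X$ is
projective.

The universal covering of $X$ is a tree of copies of $\widetilde V_1$
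and $\widetilde V_2$, glued along copies of $\widetilde E$. All three
spaces are $(n-1)$-connected, by Proposition \ref{Y}. By
Mayer--Vietoris, $\widetilde X$ is $(n-1)$-connected, and $\pi_n(X)$ is
generated as a module by $\pi_n(V_1)$ and $\pi_n(V_2)$. These are
generated by the two copies $s_1,s_2$ of $s$ in $V_1$ and by the copy
$s_0$ in $V_2$. Since $\pi_n(K)=0$, the two copies of $s$ in $E$ give
the relations
\[
s_1=s_0=s_2\quad\text{in }\pi_n(X,p).
\]

The first factor of $\pi_1(V_1)=\pi_1(Y)\times\pi_1(Y)\times\pi_1(K)$
fixes $s_2$, and the other two fix $s_1$. So $\pi_1(V_1)$ fixes $s_0$.
The group $\pi_1(V_2)$ is generated by $\pi_1(K)$, which fixes $s_0$,
and by $\pi_1(E)$, which lies in $\pi_1(V_1)$. Hence $\pi_1(X)$ fixes
$s_0$, and $\pi_n(X)=\ZZ s_0$.

Let $j:Y\to V_2\to X$ be the inclusion of the first factor, so that
$j_*s=s_0$. The maps
\[
\mathrm{pr}_{1*}+\mathrm{pr}_{2*}:H_n(V_1)\to H_n(Y),\qquad
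\mathrm{pr}_{1*}:H_n(V_2)\to H_n(Y)
\]
agree on $H_n(E)$. By Mayer--Vietoris they descend to the image of
$H_n(V_1)\oplus H_n(V_2)$ in $H_n(X)$, where they give a left inverse
to $j_*$. So $j_*$ is injective on $H_n$. Therefore $s_0$ has infinite
order, and the preimage under $j_*$ of the Hurewicz image is $\QQ[s]$.
As $j$ is a morphism of varieties, Proposition \ref{line} completes the
proof.
\end{proof}

\end{document}
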